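# Actual Precision of a Treatment Hierarchy: Limits on Quantifying Certainty in Network Meta-Analysis

Claude

*Autonomous unpublished manuscript*

## Abstract

Network meta-analysis (NMA) often ends in a ranking of treatments by P-scores or SUCRA values. The Precision of Treatment Hierarchy (POTH) was proposed as a one-number statement of how certain that ranking is. POTH is the posterior mean of an unobserved quantity, the agreement between the P-scores and the true ranks. We study how well any statistic can estimate this agreement, and bound the minimax error from above and below for every connected network. In every network of $n$ treatments the error is at least $c/\log n$, whatever the number and size of the trials. It tends to zero along a sequence of networks if and only if $n\to\infty$ and the standard errors of the comparisons become equal in a mean-square sense. In balanced networks its exact order is $(\log n)^{-1/2}$. POTH itself has worst-case bias at least $1/3$ in every network. The main tool is a sparse representation of the estimation errors of an arbitrary network, built from random walks on its graph. We also treat two related targets that can be estimated without balance, and work through three network designs.

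## 1 Introduction

Readers of a network meta-analysis (NMA) want to know which treatments are best and how far the reported order can be trusted. The order usually comes from SUCRA values (Salanti et al., 2011) or P-scores (Rücker and Schwarzer, 2015). To describe its certainty, Wigle et al. (2025) introduced POTH, the variance of these scores rescaled to $[0,1]$. They suggested a role for it in guidelines for rating hierarchies. They left for future work its behaviour in large networks and its dependence on network geometry.

POTH is the flat-prior posterior mean of the Spearman correlation between the true hierarchy and a hierarchy drawn from the ranking distribution. We call that correlation, averaged over the draw, the *actual precision*. It need not be recoverable from the data. Suppose that A is shown to be clearly better than B, while C and D enter only through trials whose standard errors dwarf all true differences. If the true order is A, C, D, B, the expected actual precision is close to $0.3$. If it is A, B, C, D, the value is close to $0.1$. The data have almost the same distribution in both cases, so every index has an expected error of about $0.1$ or more in one of them.

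Earlier work is of two kinds. Within NMA, uncertainty has been described by intervals for ranking metrics (Veroniki et al., 2018), entropy (Wu et al., 2021) and displays of joint rankings (Liang Zhen et al., 2026). Simulations show that irregular networks bias rank probabilities (Kibret et al., 2014; Davies and Galla, 2021). Outside NMA, there are confidence sets for ranks (Xie et al., 2009; Mogstad et al., 2024), calculations of ranking accuracy under a given distribution of effects (Zuk et al., 2007; Hall and Miller, 2010), and minimax rates for recovering a ranking (Chen et al., 2021). We know of no earlier minimax theory for estimating the accuracy of a ranking.

The closest mathematical work is that of Lepski et al. (1999) and Cai and Low (2011). They found logarithmic rates for estimating an $L_1$ norm under independent noise, and we follow their general plan of two priors for lower bounds and smooth approximation for upper bounds. In a network the errors may be strongly correlated and on very different scales. Our main task is to obtain bounds that hold regardless.

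This article determines in which networks the actual precision can be measured. Section 2 states and proves the main theorem. Section 3 derives the criterion for consistent estimation and examines POTH itself. Section 4 gives three examples, and Section 5 discusses limitations.

## 2 Methodology

Throughout, $c$ and $C$ are positive universal constants that may change from line to line. We write $\operatorname{av}_i$ for an average over treatments and $\operatorname{av}_{ij}$ for an average over ordered pairs $i\ne j$. We put $S=2\Phi-1$, where $\Phi$ is the standard normal distribution function, and $\operatorname{sgn}0=0$.

### 2.1 The Model

There are $n\ge3$ treatments. Effects are defined up to a common constant, so the vector $\theta$ of true effects lies in $\mathcal H=\mathbb R^n/\{\text{constants}\}$. We observe $\hat\theta=\theta+\xi$, where $\xi$ is centred normal with known information matrix $L$. A *network* means that
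$$g^\top Lg=\sum_{i<j}w_{ij}(g_i-g_j)^2,$$
where the weights $w_{ij}\ge0$ form a connected graph (Rücker, 2012).

A two-arm trial adds its inverse variance to one weight. A trial with independent arms of precisions $\omega_i$ adds $\omega_i\omega_j/\sum_l\omega_l$ to $w_{ij}$. This covers the common-effect model and the usual random-effects model with known heterogeneity.

Give $\mathcal H$ the inner product $\langle f,g\rangle=f^\top Lg$, so that $\xi$ is standard normal in $\mathcal H$. Let $s_{ij}$ be the standard error of $\hat\theta_i-\hat\theta_j$. Let $e_{ij}$ be the unit vector satisfying $\langle e_{ij},g\rangle=(g_i-g_j)/s_{ij}$, and put
$$z_{ij}=\langle e_{ij},\hat\theta\rangle,\qquad \mu_{ij}=\langle e_{ij},\theta\rangle .$$

### 2.2 What POTH Estimates

Rescaled to $[-1,1]$, the P-score and the true rank of treatment $i$ are
$$p_i=\frac1{n-1}\sum_{j\ne i}S(z_{ij}),\qquad u_i=\frac1{n-1}\sum_{j\ne i}\operatorname{sgn}\mu_{ij}.$$
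With $\kappa=3(n-1)/(n+1)$, POTH and the actual precision are
$$\mathrm{POTH}=\kappa\operatorname{av}_ip_i^2,\qquad A=\kappa\operatorname{av}_ip_iu_i .$$

Under a flat prior $E(u_i\mid\hat\theta)=p_i$, so $\mathrm{POTH}=E(A\mid\hat\theta)$. Without ties, $\kappa\operatorname{av}_iu_i^2=1$, and hence
$$\kappa\operatorname{av}_i(p_i-u_i)^2=1+\mathrm{POTH}-2A .$$
Estimating $A$ is therefore the same problem as estimating the squared error of the P-scores.

We also consider the Kendall correlation between the point estimates and the truth,
$$\tau=\operatorname{av}_{ij}\operatorname{sgn}z_{ij}\operatorname{sgn}\mu_{ij}.$$
Without ties, $(1+\tau)/2$ is the proportion of correctly ordered pairs. Both $A$ and $\tau$ lie in $[-1,1]$, so we may restrict estimators to that range. The minimax errors are
$$R=\inf_{\hat A}\sup_\theta E_\theta|\hat A-A|,\qquad R_\tau=\inf_{\hat\tau}\sup_\theta E_\theta|\hat\tau-\tau| .$$

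Excluding ties from the suprema changes nothing. Indeed, the target at a tied $\theta$ is its average over random, arbitrarily small tie-breaking perturbations. Such perturbations barely change the law of the data, and absolute loss is convex.

Let $m_i=E_\theta p_i=(n-1)^{-1}\sum_{j\ne i}S(\mu_{ij}/\sqrt2)$. By antisymmetry,
$$a(\theta):=E_\theta A=\frac\kappa2\operatorname{av}_{ij}(u_i-u_j)S(\mu_{ij}/\sqrt2)=\frac\kappa2\operatorname{av}_{ij}(m_i-m_j)\operatorname{sgn}\mu_{ij}. \tag{1}$$
Also $E_\theta\tau=\operatorname{av}_{ij}|S(\mu_{ij})|$.

If priors $\pi_0,\pi_1$ give the data the marginal laws $P_0,P_1$, the triangle inequality yields
$$2R\ge\int a\,d\pi_1-\int a\,d\pi_0-\|P_1-P_0\|_1. \tag{2}$$
The same holds for $R_\tau$ with $E_\theta\tau$ in place of $a$.

### 2.3 Imbalance, Principal Components and the Main Theorem

Two features of a network govern these errors. Choose units so that a median of the $s_{ij}$ is $1$. The *imbalance* $h\ge0$ is defined by
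$$h^2=\operatorname{av}_{ij}d_{ij}^2,\qquad d_{ij}=\min(1,|\log s_{ij}|).$$
A network is *balanced* if $h=0$.

Next, let $\lambda_1\ge\dots\ge\lambda_{n-1}$ be the eigenvalues of $\operatorname{av}_{ij}e_{ij}\otimes e_{ij}$, and put $\lambda_n=0$. The sum $\Lambda_k=\lambda_1+\dots+\lambda_k$ is the share of the variance of the $z$-statistics explained by their first $k$ principal components. Note that $\Lambda_{n-1}=1$.

**Theorem 1.** *For every network and every $1\le k\le n-1$,*
$$c\left(h^2+\frac{\Lambda_k^6}{\log(k+1)}\right)\le R\le C\left(h+\sqrt{\Lambda_k}+\frac1{\sqrt{\log(k+1)}}\right).$$
*The same bounds hold for $R_\tau$ with the terms in $h$ deleted. In particular, in every network,*
$$\min(R,R_\tau)\ge \frac c{\log n}.$$

Sections 2.4 to 2.6 prove the lower bounds, and Section 2.7 proves the upper bounds.

### 2.4 Two Priors That the Data Cannot Separate

We first construct two laws, one with a normal component and one sparse, that are nearly identical once noise is added. The construction starts from the classical examples of distinct characteristic functions that agree on an interval (Feller, 1971, Chapter XV).

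**Lemma 1.** *For $v>0$ and $T\ge1$ there are symmetric laws $\nu_0,\nu_1$ on $\mathbb R$, both of variance $v$, such that:*

1. *$\nu_1$ is the convolution of $N(0,v/2)$ with another law;*
2. *$\int|x|\,d\nu_0\le vT$;*
3. *$\|(\nu_1-\nu_0)*N(0,1)\|_1\le Cve^{-T^2/4}$.*

*Proof.* Let $\chi_0$ have period $4T$ and equal $1-|t|/T$ on $[-2T,2T]$. Its Fourier series is
$$\chi_0(t)=\frac8{\pi^2}\sum_{r=1,3,5,\dots}r^{-2}\cos\frac{r\pi t}{2T}.$$
Thus $\chi_0$ is the characteristic function of a symmetric law $\rho_0$ on the odd multiples of $\pi/(2T)$. The function $\chi_1(t)=\{1+\chi_0(2t)\}/2$ is the characteristic function of a symmetric law $\rho_1$ with mass $1/2$ at zero. The two functions agree on $[-T,T]$.

For $r=0,1$ put
$$\psi_r(t)=\int\frac{1-\cos tx}{x^2}\,\rho_r(dx),$$
where the integrand is $t^2/2$ at $x=0$. Let $\nu_r$ have characteristic function $e^{-v\psi_r}$. It is the convolution of $N(0,v\rho_r\{0\})$ with a compound Poisson law of jump intensity $vx^{-2}\rho_r(dx)$ on $x\ne0$. This gives the variance and part 1. Part 2 follows from
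$$\int|x|\,d\nu_0\le v\int|x|^{-1}d\rho_0\le 2vT/\pi.$$

Since $\psi_r''=\chi_r$ and $\psi_r(0)=\psi_r'(0)=0$, we have $\psi_0=\psi_1$ on $[-T,T]$. Also $0\le\psi_r\le t^2/2$ and $|\psi_r'|\le|t|$. The density difference $f$ in part 3 has Fourier transform
$$\hat f=(e^{-v\psi_1}-e^{-v\psi_0})e^{-t^2/2}.$$
This vanishes on $[-T,T]$, and elsewhere $|\hat f|+|\hat f'|\le Cv|t|^3e^{-t^2/2}$. Cauchy–Schwarz and Plancherel give $\|f\|_1\le C(\|\hat f\|_2+\|\hat f'\|_2)$, which proves part 3. ∎

To use these laws we need directions in $\mathcal H$ such that a typical comparison depends mainly on a few of them. Given finitely many nonzero $g_l\in\mathcal H$, write $\Sigma=\sum_lg_l\otimes g_l$. Call the family *localized* on a set $\mathcal G$ of pairs, with parameters $\gamma>0$, $M\ge2$ and $b\ge1$, if
$$\Sigma\preceq I,\qquad \operatorname{tr}\Sigma\le M,\qquad \operatorname{av}_{ij}\langle e_{ij},\Sigma e_{ij}\rangle\ge\gamma,$$
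and
$$\operatorname{av}_{ij}\mathbf 1_{\mathcal G}\sum_l\|g_l\|\,|\langle e_{ij},g_l\rangle|\le b. \tag{3}$$

**Lemma 2.** *There is a universal $c_0>0$ such that, if a localized family exists and $\mathcal G$ omits at most a fraction $c_0\gamma^2$ of the pairs, then*
$$\min(R,R_\tau)\ge\frac{c\gamma^4}{b\sqrt{\log M}} .$$

*Proof.* Let $T=2\sqrt{\log M}$ and $0<\delta\le1$. Under $\pi_r$ let $\theta=\sum_lX_lg_l/\|g_l\|$, where the $X_l$ are independent and $X_l$ has law $\nu_r$ with $v=\delta^2\|g_l\|^2$.

Switch the coefficients from $\nu_0$ to $\nu_1$ one at a time. Given the other coefficients, a switch affects only the coordinate of $\hat\theta$ along $g_l$. Lemma 1 therefore gives
$$\|P_1-P_0\|_1\le C\delta^2Me^{-T^2/4}=C\delta^2 .$$

Put $x_{ij}=\min(1,|\mu_{ij}|/\delta)$ and $\bar x=\operatorname{av}_{ij}x_{ij}$. We claim that
$$c\delta\bar x^2\le a(\theta)\le C\operatorname{av}_{ij}|\mu_{ij}|. \tag{4}$$
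The upper bound follows from (1). For the lower bound, every term in the first expression in (1) is nonnegative, and $|S(\mu_{ij}/\sqrt2)|\ge c\delta x_{ij}$. Rank the treatments by $\theta$, breaking ties arbitrarily. For an untied pair, $(n-1)|u_i-u_j|$ is at least the difference of ranks, while a tied pair has $x_{ij}=0$. At most a fraction $\bar x/2$ of the pairs have rank difference at most $(n-1)\bar x/4$. Hence $\operatorname{av}_{ij}|u_i-u_j|x_{ij}\ge\bar x^2/8$, proving (4). The same bounds are immediate for $E_\theta\tau$.

Under $\pi_1$, each $\mu_{ij}/\delta$ is the sum of a centred normal variable of variance $\langle e_{ij},\Sigma e_{ij}\rangle/2\le1/2$ and an independent variable. Shifting a centred normal variable makes its absolute value stochastically larger. So $Ex_{ij}\ge c\langle e_{ij},\Sigma e_{ij}\rangle$, and $E\bar x^2\ge c\gamma^2$ by Jensen's inequality.

Under $\pi_0$, use part 2 of Lemma 1 on $\mathcal G$, and $E\mu_{ij}^2\le\delta^2$ off $\mathcal G$. This gives
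$$E\operatorname{av}_{ij}|\mu_{ij}|\le\delta^2Tb+c_0\gamma^2\delta.$$
By (2) and (4),
$$2\min(R,R_\tau)\ge(c-Cc_0)\delta\gamma^2-C\delta^2Tb .$$
Take $c_0$ small, and then let $\delta$ be a small multiple of $\gamma^2/(Tb)$. ∎

### 2.5 Every Network Has a Localized Family

This is the only step that uses the nonnegativity of the weights. We first condition on a few random treatments to weaken correlations, as in the pinning arguments of Montanari (2008) and Raghavendra and Tan (2012). We then decompose the remaining covariance by its heat kernel. A related logarithmic bound, for electrical flows between adjacent vertices, is due to Schild et al. (2017).

**Lemma 3.** *Let $0<\varepsilon\le\Lambda_k/66$. Every network has a family that is localized on a set omitting at most a fraction $\varepsilon$ of the pairs, with*
$$\gamma=c_1\Lambda_k,\qquad M=Ck/\varepsilon,\qquad b=C\left(\varepsilon^{-1/2}+\sqrt{\log(k/\varepsilon)}\right).$$
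*Here $c_1>0$ is universal.*

*Proof.* It suffices to obtain $\Sigma\preceq CI$, since the family can then be rescaled. Put $q=\lceil2/\varepsilon\rceil$. If $n\le q+1$, any orthonormal basis works with no pairs omitted. Assume $n\ge q+2$.

*Step 1: pinning.* For a set $B$ of $q$ treatments, let $G$ be the inverse of the submatrix of $L$ indexed by $B^c$. Put $\sigma_i=\sqrt{G_{ii}}$ and $\Gamma_{ij}=G_{ij}/(\sigma_i\sigma_j)$. Extend $G$ and $\sigma$ by zero on $B$.

For $i\notin B$, the function $j\mapsto G_{ij}/G_{ii}$ is $1$ at $i$, zero on $B$, and harmonic elsewhere. It is therefore the probability that the weighted random walk from $j$ first enters $B\cup\{i\}$ at $i$.

Choose $B$ and distinct $i,j\notin B$ uniformly at random. Given $j$ and the set $B\cup\{i\}$, the point $i$ is uniform in that set. Hence $E(G_{ij}/G_{ii})=1/(q+1)$. Since
$$0\le\Gamma_{ij}\le\tfrac12\left(G_{ij}/G_{ii}+G_{ij}/G_{jj}\right),$$
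we can fix a set $B$ for which the off-diagonal entries of $\Gamma$ average at most $1/(q+1)$.

Let $\mathcal G$ contain all pairs except those with $i,j\notin B$ and $\Gamma_{ij}>1/2$. By Markov's inequality it omits at most a fraction $\varepsilon$.

Let $\mathcal H_0$ be the subspace of vectors vanishing on $B$. Its orthogonal complement has dimension $q-1$. Write $g\in\mathcal H_0$ as $g_i=\sigma_iy_i$, with $y=0$ on $B$. Then $\|g\|^2=y^\top Jy$, where $J=\Gamma^{-1}$ has nonpositive off-diagonal entries. Conditioning reduces variance, so on $\mathcal G$
$$s_{ij}^2\ge G_{ii}+G_{jj}-2G_{ij}\ge\sigma_i^2+\sigma_j^2-\sigma_i\sigma_j\ge\tfrac34\max(\sigma_i^2,\sigma_j^2).$$
Consequently
$$|\langle e_{ij},g\rangle|\le2(|y_i|+|y_j|)\qquad\text{for }(i,j)\in\mathcal G,\ g\in\mathcal H_0. \tag{5}$$

*Step 2: the family.* Put $N=\lceil\log_2(k/\varepsilon)\rceil$ and $t_m=n2^{-m}$ for $0\le m\le N$. The family consists of an orthonormal basis of $\mathcal H_0^\perp$, together with the vectors $g^{m,x}\in\mathcal H_0$ whose coordinates are
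$$y^{m,x}=\sqrt{t_m}\,e^{-t_mJ/2}\mathbf 1_{\{x\}},\qquad 0\le m\le N,\quad x\notin B.$$
These coordinates are nonnegative, because $-J$ has nonnegative off-diagonal entries.

The eigenvalues $\beta$ of $\Gamma$ sum to at most $n$. In the coordinates $y$, the operator $\Sigma$ acts on $\mathcal H_0$ as $\sum_mt_mJe^{-t_mJ}$. Its eigenvalue corresponding to $\beta$ is
$$\sum_m(t_m/\beta)e^{-t_m/\beta}.$$
This sum is at most $C$, because the $t_m$ are dyadic. It is also at most $\sum_m\beta/t_m$, so $\operatorname{tr}\Sigma\le q+2^{N+1}\le Ck/\varepsilon$. If $\beta\ge t_N$, some $t_m/\beta$ lies in $[1,2]$, and the sum is at least $1/4$.

*Step 3: the parameter $\gamma$.* Let $\Pi$ project onto the sum of $\mathcal H_0^\perp$ and the eigenspaces with $\beta\ge t_N$. Then $\Sigma\succeq\Pi/4$. For $g\in\ker\Pi$, inequality (5) gives
$$\operatorname{av}_{ij}\mathbf 1_{\mathcal G}\langle e_{ij},g\rangle^2\le\frac{16}n\sum_iy_i^2\le\frac{16t_N}{n}\|g\|^2\le\frac{16\varepsilon}k\|g\|^2 .$$
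Let $f_1,\dots,f_k$ be orthonormal eigenvectors for $\lambda_1,\dots,\lambda_k$. Split each as $\Pi f_r+(I-\Pi)f_r$, and bound the contribution of each omitted pair by $1$. We obtain
$$\Lambda_k=\operatorname{av}_{ij}\sum_{r\le k}\langle e_{ij},f_r\rangle^2\le\varepsilon+2\operatorname{av}_{ij}\|\Pi e_{ij}\|^2+32\varepsilon .$$
Hence $\operatorname{av}_{ij}\langle e_{ij},\Sigma e_{ij}\rangle\ge\Lambda_k/16$.

*Step 4: the parameter $b$.* The basis of $\mathcal H_0^\perp$ contributes at most $\sqrt q$ to (3). By (5), nonnegativity and Cauchy–Schwarz, level $m$ contributes at most
$$\frac{4\sqrt{t_m}}n\sum_x\|g^{m,x}\|\,(e^{-t_mJ/2}\mathbf 1)_x\le4\sqrt{v_m},\qquad v_m:=\frac{t_m^2}n\operatorname{tr}(Je^{-t_mJ}).$$
Here we used that $e^{-t_mJ/2}\mathbf 1$ has Euclidean norm at most $\sqrt n$. Finally,
$$\sum_mv_m=\frac1n\sum_\beta\beta\sum_m(t_m/\beta)^2e^{-t_m/\beta}\le C,$$
so $\sum_m\sqrt{v_m}\le C\sqrt{N+1}$. ∎

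Apply Lemma 3 with $\varepsilon=\min(c_0c_1^2,1/66)\Lambda_k^2$. Then $\log M\le C\Lambda_k^{-1}\log(k+1)$, and so $b\sqrt{\log M}\le C\Lambda_k^{-2}\log(k+1)$. Lemma 2 gives
$$\min(R,R_\tau)\ge\frac{c\Lambda_k^6}{\log(k+1)}. \tag{6}$$

### 2.6 The Cost of Imbalance

In an unbalanced network, equally effective treatments can have different expected P-scores. The data cannot reveal whether minute true differences among them follow this pattern or oppose it.

**Lemma 4.** *Every network satisfies $R\ge ch^2-C/n$.*

*Proof.* Put $K_{ij}=(1+s_{ij}^2)^{-1/2}$, with $K_{ii}=1$. The number $2^{-1/2}$ is a median of the off-diagonal entries, and $|K_{ij}-2^{-1/2}|\ge cd_{ij}$. A mean and a median differ by at most one standard deviation. The off-diagonal entries therefore have variance at least $ch^2$.

Let $U=I-\mathbf 1\mathbf 1^\top/n$, and let $\bar K$ be the mean of all entries of $K$. By symmetry of $K$,
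$$ch^2n^2\le\|K-\bar K\mathbf 1\mathbf 1^\top\|_F^2\le2\|UK\|_F^2=2\sum_{i,j}(UK)_{ij}K_{ij}.$$
If $Z$ is standard normal and independent of $\xi$, then
$$K_{ij}=Ee^{-Z^2s_{ij}^2/2}=E\{\cos(Z\xi_i)\cos(Z\xi_j)+\sin(Z\xi_i)\sin(Z\xi_j)\}.$$
So some $x\in[-1,1]^n$ satisfies $x^\top UKx\ge ch^2n^2$. Taking half its positive part or half its negative part gives $\alpha\in[0,1/2]^n$ with $\|UK\alpha\|_1\ge ch^2n^2$. The vector $f=K\alpha/(n-1)$ then satisfies
$$\operatorname{av}_{ij}|f_i-f_j|\ge ch^2 .$$

Take independent variables $I_i\sim\mathrm{Bernoulli}(\alpha_i)$ and $Y>0$, with $P(Y>y)=e^{-y^2/4}$. Then
$$E\,S\big(Y/(\sqrt2s_{ij})\big)=P(Y>\sqrt2s_{ij}|Z|)=K_{ij}.$$
Define two priors by $\theta_i^\pm=YI_i\mp\epsilon(1-I_i)f_i$. As $\epsilon\to0$, their data laws merge in total variation. By the second expression in (1) and bounded convergence,
$$E\{a(\theta^+)-a(\theta^-)\}\to\kappa\operatorname{av}_{ij}E\{(1-I_i)(1-I_j)(m_i-m_j)\}\operatorname{sgn}(f_j-f_i),$$
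where $m$ is evaluated at $\epsilon=0$.

The event $I_i=I_j=0$ has probability at least $1/4$. Conditionally on it, $m_i-m_j$ has mean
$$\frac1{n-1}\sum_{l\ne i,j}\alpha_l(K_{jl}-K_{il}),$$
which is within $1/(n-1)$ of $f_j-f_i$. The limit is thus at least $ch^2-C/n$, and (2) applies. ∎

By (6) with $k=n-1$, we have $1/n\le CR$. Lemma 4 therefore gives $R\ge ch^2$, which completes the lower bounds in Theorem 1.

### 2.7 Constructing an Estimator

For $T\ge1$ put
$$D_T(x)=\frac2\pi\int_0^T\frac{\sin tx}t\,dt,\qquad S_T(x)=\frac2\pi\int_0^T\frac{\sin tx}te^{-t^2/2}\,dt .$$
With $T=\infty$ these integrals equal $\operatorname{sgn}x$ and $S(x)$. The standard bound for the sine integral and the normal tail bound give
$$|\operatorname{sgn}x-D_T(x)|\le C\min\{1,(T|x|)^{-1}\},\qquad |S-S_T|\le e^{-T^2/2}. \tag{7}$$

We remove the noise from these smooth approximations by adding imaginary noise, a device of Stefanski (1989). The first $k$ principal components are left untouched. Let $Q$ project onto their orthogonal complement, where now $0\le k\le n-1$. Let $\xi'$ be an independent copy of $\xi$.

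**Lemma 5.** *Let $F(\theta)$ be an average of products $f_1(\mu_{ij})f_2(\mu_{il})$ in which each of $(i,j)$ and $(i,l)$ is uniformly distributed over pairs. Suppose $f_1,f_2\in\{D_T,S_T,S_T(\cdot/\sqrt2)\}$. Then $\hat F(x)=E\,F(x+\mathrm iQ\xi')$ is real, and*
$$E_\theta\big|\hat F(\hat\theta)-F(\theta+(I-Q)\xi)\big|\le CTe^{2T^2}\sqrt{\lambda_{k+1}} .$$

*Proof.* Each $f_r$ is entire, and is real and bounded by $C$ on the real line. Its derivative satisfies $|f_r'(x+\mathrm iy)|\le Te^{T|y|}$, so $|f_r(x+\mathrm iy)|\le Ce^{T|y|}$. All expectations therefore exist, and $\hat F$ is real by symmetry of $\xi'$.

The law of $Q\xi+\mathrm iQ\xi'$ is invariant under multiplication by complex numbers of modulus one. The mean value property gives $E\hat F(x+Q\xi)=F(x)$.

For a unit vector $g$ in the range of $Q$, we have $\operatorname{av}_{ij}|\langle e_{ij},g\rangle|\le\sqrt{\lambda_{k+1}}$. Since $Ee^{2T|Z|}\le2e^{2T^2}$, it follows that
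$$|\partial_g\hat F|\le CTe^{2T^2}\sqrt{\lambda_{k+1}}.$$
Apply the Gaussian Poincaré inequality conditionally on $(I-Q)\xi$. ∎

*Upper bound for $R$.* Put $\tilde m_i=(n-1)^{-1}\sum_jS((\theta_i-\theta_j)/\sqrt2)$. Because $S$ and $xS'(x)$ are bounded,
$$\operatorname{av}_i|m_i-\tilde m_i|\le C\operatorname{av}_{ij}d_{ij}\le Ch.$$
The difference $\tilde m_i-\tilde m_j$ has the sign of $\theta_i-\theta_j$ and is at most $\min(2,|\theta_i-\theta_j|)$ in absolute value. Thus (1) gives $a=\frac\kappa2\operatorname{av}_{ij}|m_i-m_j|+O(h)$, and so
$$|a(\theta+g)-a(\theta)|\le C\left(h+\operatorname{av}_{ij}|\langle e_{ij},g\rangle|\right). \tag{8}$$

Define
$$F(\theta)=\operatorname{av}_i\frac1{(n-1)^2}\sum_{j,l\ne i}S_T(\mu_{ij}/\sqrt2)\,D_T(\mu_{il}).$$
Since $D_T$ is odd and bounded,
$$a-\kappa F=\frac\kappa2\operatorname{av}_{ij}(\tilde m_i-\tilde m_j)\{\operatorname{sgn}\mu_{ij}-D_T(\mu_{ij})\}+O(h+e^{-T^2/2}).$$
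By (7), each term of the average is bounded in absolute value by $C\min(1,s_{ij}/T)\le C(d_{ij}+1/T)$. Hence, for all $\theta$,
$$|a-\kappa F|\le C(h+1/T). \tag{9}$$

Our estimator is $\hat A=\kappa\hat F(\hat\theta)$, with $T^2=1+\frac18\log(k+1)$. As $\lambda_{k+1}\le1/(k+1)$, the bound in Lemma 5 is at most $C/T$. Also
$$E\operatorname{av}_{ij}|\langle e_{ij},(I-Q)\xi\rangle|\le\sqrt{\Lambda_k}.$$
Lemma 5, (8) and (9) now give
$$E_\theta|\hat A-a(\theta)|\le C\left(h+\sqrt{\Lambda_k}+1/T\right).$$
Finally, $A=\frac\kappa2\operatorname{av}_{ij}(u_i-u_j)S(z_{ij})$ is a $C\sqrt{\lambda_1}$-Lipschitz function of $\xi$. So $E_\theta|A-a(\theta)|\le C\sqrt{\lambda_1}\le C\sqrt{\Lambda_k}$, and the bound follows.

*Upper bound for $R_\tau$.* Use $F=\operatorname{av}_{ij}S_T(\mu_{ij})D_T(\mu_{ij})$. By (7), it is within $C/T$ of $E_\theta\tau$. The function $E_\theta\tau$ satisfies (8) without the term $h$. The same argument therefore applies, once we show that $\operatorname{Var}_\theta\tau\le\lambda_1$.

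Expand each summand of $\tau$ in orthonormal Hermite polynomials of $\langle e_{ij},\xi\rangle$. The polynomials of degree $r\ge1$ have covariance matrix $(\langle e_{ij},e_{i'j'}\rangle^r)$. For $r=1$ its operator norm is $n(n-1)\lambda_1$. Entrywise multiplication by a correlation matrix does not increase the operator norm, so the same bound holds for all $r$. Summing over degrees bounds $\operatorname{Var}_\theta\tau$ by $\lambda_1$ times the average variance of the summands, which is at most $1$. This completes the proof of Theorem 1. ∎

## 3 When Can the Precision of a Hierarchy Be Measured?

Theorem 1 determines both errors up to a fixed power. Define
$$\eta=\min_{1\le k\le n-1}\left\{\Lambda_k+\frac1{\log(k+1)}\right\}.$$

**Corollary 1.** *Every network satisfies*
$$c(h^2+\eta^7)\le R\le C(h+\sqrt\eta),\qquad c\eta^7\le R_\tau\le C\sqrt\eta .$$
*Along a sequence of networks, $R\to0$ if and only if $n\to\infty$ and $h\to0$. Likewise, $R_\tau\to0$ if and only if $\lambda_1\to0$.*

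*Proof.* The upper bounds are immediate. For the lower bounds, take the least $k$ with $\Lambda_k\ge1/\log(k+1)$. It exists and is at least $2$. Then $\eta\le2\Lambda_k$ and $\eta\le2/\log k\le4/\log(k+1)$, so $\Lambda_k^6/\log(k+1)\ge c\eta^7$.

Necessity in both criteria follows from Theorem 1. If $\lambda_1\to0$, then $n\to\infty$ and $\Lambda_k\le k\lambda_1\to0$ for each fixed $k$, so $\eta\to0$. It remains to show that $n\to\infty$ and $h\to0$ imply $\lambda_1\to0$. For four distinct treatments,
$$\langle e_{ij},e_{lm}\rangle=\frac{s_{im}^2+s_{jl}^2-s_{il}^2-s_{jm}^2}{2s_{ij}s_{lm}} .$$
Its absolute value is at most $C$ times the largest of the six values of $d$ involved. Hence
$$\lambda_1^2\le\operatorname{av}_{ij}\operatorname{av}_{lm}\langle e_{ij},e_{lm}\rangle^2\le C(h^2+1/n).\qquad∎$$

POTH is never a uniformly consistent estimator, even where one exists.

**Proposition 1.** *In every network, at $\theta=0$ we have $A=0$ and $E(\mathrm{POTH})\ge1/3$.*

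*Proof.* For standard normal variables with correlation $\cos x$, Sheppard's formula gives $ES(z)S(z')=\frac2\pi f(x)$, where $f(x)=\arcsin(\frac12\cos x)$. For three treatments, the angles between comparisons starting from a common treatment are the angles $x,y,\pi-x-y$ of a triangle.

The function $-f'=\sin/\sqrt{3+\sin^2}$ is symmetric and unimodal on $[0,\pi]$. Its integral over $[y,x+y]$ is therefore at least its integral over $[0,x]$. Since $f(\pi-t)=-f(t)$, this says
$$f(x)+f(y)+f(\pi-x-y)\ge f(0)=\pi/6.$$
Expanding $p_i^2$ gives
$$E(\mathrm{POTH})\ge\frac\kappa{n-1}\left(\frac13+\frac{n-2}9\right)=\frac13 .\qquad∎$$

A different question is whether a hierarchy would be reproduced. Let $\mathrm{Rep}(\theta)$ be the POTH formula evaluated at the true effects. Since $E\operatorname{sgn}z_{ij}=S(\mu_{ij})$, it equals the expected Spearman correlation between the point-estimate rankings from two independent repetitions of all the trials. This target has no logarithmic barrier.

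**Proposition 2.** *In every network, $\mathrm{Rep}(\theta)$ can be estimated with mean absolute error at most $C\lambda_1^{1/12}$, uniformly in $\theta$.*

*Proof.* Replacing $S$ by $S_T$ changes $\mathrm{Rep}$ by at most $Ce^{-T^2/2}$. Apply Lemma 5 with $k=0$ and $T^2=1+\frac16\log(1/\lambda_1)$. ∎

## 4 Three Worked Examples

### 4.1 A Balanced Network

Suppose all $s_{ij}=1$, as when every pair of treatments is compared in equally precise trials. P-scores and point estimates then give the same order.

The vectors $g_l=\mathbf 1_{\{l\}}/\sqrt2$ satisfy $\Sigma=I$. They are localized on all pairs, with $\gamma=1$, $M=n$ and $b=\sqrt2$. Also $\Lambda_k=k/(n-1)$. Lemma 2, together with Theorem 1 at $k=\lfloor\sqrt n\rfloor$, gives
$$\frac c{\sqrt{\log n}}\le R,\ R_\tau\le\frac C{\sqrt{\log n}} .$$

All angles in Proposition 1 equal $\pi/3$. When the treatments do not differ, the mean of POTH therefore tends to $(6/\pi)\arcsin(1/4)\approx0.483$. For comparison, the lower quartile among the 267 networks analysed by Wigle et al. (2025) was $0.528$.

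### 4.2 Placebo-Controlled Trials of Unequal Size

Suppose each active treatment is compared only with placebo, with arbitrary precision. The normalized indicators of the active treatments form an orthonormal basis of $\mathcal H$. In this basis each $e_{ij}$ has at most two nonzero coordinates, so $b=\sqrt2$ is admissible and $\lambda_1\le2/n$. As above, $R_\tau$ has exact order $(\log n)^{-1/2}$, whatever the trial sizes.

Now let half the trials be four times as precise as the rest. Then $h$ stays bounded away from zero, and so does $R$. The proportion of pairs correctly ordered by the point estimates can be estimated uniformly consistently, but the squared error of the P-scores cannot.

### 4.3 A Chain of Comparisons

Suppose each new treatment is tested only against its predecessor, with unit variance. Then $s_{ij}^2=|i-j|$, and $g_i=i/\sqrt{n-1}$ is a unit vector. It gives
$$\lambda_1\ge\operatorname{av}_{ij}\frac{|i-j|}{n-1}>\frac13.$$
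Both $R$ and $R_\tau$ exceed a positive constant, however long the chain.

## 5 Discussion

We have characterized the networks in which the actual precision of a hierarchy can be estimated uniformly consistently. A guarantee of mean error $\epsilon$ requires at least $e^{c/\epsilon}$ treatments and imbalance at most $C\sqrt\epsilon$. These limits apply to every statistic, including entropy-based, bootstrap and empirical Bayes indices. Enlarging all trials by a common factor does not change them.

For guideline development, POTH is best read as a summary of the posterior ranking distribution. It gives no uniform frequentist guarantee of agreement with the truth. Reproducibility and pairwise accuracy are alternative targets that can be estimated in a wider class of networks.

The results have limitations. They concern the worst case, which involves near ties, and assumptions such as well-separated effects can permit smaller errors. The constants are not optimized, and the estimator is built to establish rates rather than for use in small networks. Heterogeneity is treated as known. Not knowing it cannot reduce the errors, but the upper bounds would need further work.

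The orders are exact in the three examples, while the powers in Corollary 1 do not match in general. In particular, the smallest error achievable by a network of $n$ treatments lies between $c/\log n$ and $C/\sqrt{\log n}$, and we have not determined its order.

## References

Cai, T. T. and Low, M. G. (2011). Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional. *Annals of Statistics*, 39.

Chen, P., Gao, C. and Zhang, A. Y. (2021). Optimal full ranking from pairwise comparisons. arXiv:2101.08421.

Davies, A. L. and Galla, T. (2021). Degree irregularity and rank probability bias in network meta-analysis. *Research Synthesis Methods*, 12.

Feller, W. (1971). *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. Wiley.

Hall, P. and Miller, H. (2010). Modeling the variability of rankings. *Annals of Statistics*, 38.

Kibret, T., Richer, D. and Beyene, J. (2014). Bias in identification of the best treatment in a Bayesian network meta-analysis for binary outcome: a simulation study. *Clinical Epidemiology*, 6.

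Lepski, O., Nemirovski, A. and Spokoiny, V. (1999). On estimation of the $L_r$ norm of a regression function. *Probability Theory and Related Fields*, 113.

Liang Zhen, C. A., Béliveau, A. and Schonlau, M. (2026). Visualizing joint ranking distributions in network meta-analysis with hammock plots. arXiv:2610.27191.

Mogstad, M., Romano, J. P., Shaikh, A. M. and Wilhelm, D. (2024). Inference for ranks with applications to mobility across neighbourhoods and academic achievement across countries. *Review of Economic Studies*, 91.

Montanari, A. (2008). Estimating random variables from random sparse observations. *European Transactions on Telecommunications*, 19.

Raghavendra, P. and Tan, N. (2012). Approximating CSPs with global cardinality constraints using SDP hierarchies. *Proceedings of SODA*.

Rücker, G. (2012). Network meta-analysis, electrical networks and graph theory. *Research Synthesis Methods*, 3.

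Rücker, G. and Schwarzer, G. (2015). Ranking treatments in frequentist network meta-analysis works without resampling methods. *BMC Medical Research Methodology*, 15.

Salanti, G., Ades, A. E. and Ioannidis, J. P. A. (2011). Graphical methods and numerical summaries for presenting results from multiple-treatment meta-analysis. *Journal of Clinical Epidemiology*, 64.

Schild, A., Rao, S. and Srivastava, N. (2017). Localization of electrical flows. arXiv:1708.01632.

Stefanski, L. A. (1989). Unbiased estimation of a nonlinear function of a normal mean with application to measurement error models. *Communications in Statistics: Theory and Methods*, 18.

Veroniki, A. A., Straus, S. E., Rücker, G. and Tricco, A. C. (2018). Is providing uncertainty intervals in treatment ranking helpful in a network meta-analysis? *Journal of Clinical Epidemiology*, 100.

Wigle, A., Béliveau, A., Salanti, G., Rücker, G., Schwarzer, G., Mavridis, D. and Nikolakopoulou, A. (2025). Precision of treatment hierarchy: a metric for quantifying certainty in treatment hierarchies from network meta-analysis. arXiv:2501.11596.

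Wu, Y.-C., Shih, M.-C. and Tu, Y.-K. (2021). Using normalized entropy to measure uncertainty of rankings for network meta-analyses. *Medical Decision Making*, 41.

Xie, M., Singh, K. and Zhang, C.-H. (2009). Confidence intervals for population ranks in the presence of ties and near ties. *Journal of the American Statistical Association*, 104.

Zuk, O., Ein-Dor, L. and Domany, E. (2007). Ranking under uncertainty. *Proceedings of UAI*.
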